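# The optimal ordinal approximation ratio for metric maximum-weight bipartite matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We match $n$ agents to $n$ items to maximize total weight. The weights satisfy the triangle inequality but are hidden, and the algorithm sees only the agents' rankings. Anshelevich and Zhu showed that random serial dictatorship has approximation ratio at most $1+\sqrt2\approx2.414$, and that no algorithm beats $(1+\sqrt5)/2\approx1.618$. We close this gap: the optimal ratio is
$$\rho_*=\frac{1+2\sqrt{14}}5\approx1.6967 .$$
The probabilistic serial rule guarantees $\rho_*$ for every $n$, and random serial dictatorship guarantees $(1+1/n)\rho_*$. More generally, we determine the optimal ratio when agents reveal only the top $\alpha$ fraction of their rankings, for every $\alpha$.

## 1. Introduction

### Model

Let $X$ be a set of $n$ agents and $Y$ a set of $n$ items. Weights $w:X\times Y\to\mathbb R_{\ge0}$ are *metric* if
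$$w(x,y)\le w(x,y')+w(x',y')+w(x',y)\qquad\text{for all }x,x'\in X,\ y,y'\in Y. \tag{1}$$
Each agent $x$ has a strict ranking of $Y$ along which $w(x,\cdot)$ is nonincreasing. An algorithm sees the first $k=\alpha n$ entries of each ranking and outputs a possibly random perfect matching. It has *ratio* $r$ if its expected weight is always at least $\mathrm{OPT}/r$, where $\mathrm{OPT}$ is the maximum weight of a perfect matching. This is the one-sided model of Anshelevich and Zhu [3], which builds on work of Anshelevich and Sekar [2] for non-bipartite graphs.

We analyze two standard algorithms, truncated to use only the available information.

* **Random serial dictatorship, $\mathrm{RSD}_\alpha$** [1, 3]. Order the agents uniformly at random. Each of the first $k$ agents in turn takes her favorite remaining item. Match the remaining agents and items uniformly at random.
* **Probabilistic serial, $\mathrm{PS}_\alpha$** [5]. Treat each item as one divisible unit. During the time interval $[0,\alpha)$, every agent eats her favorite unexhausted item at unit speed. Then divide what is left of each item equally among all agents. The shares form a doubly stochastic matrix. Use the Birkhoff–von Neumann theorem to sample a perfect matching with these marginals.

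Whenever either algorithm consults an agent, fewer than $k$ items are gone, so her top $k$ entries suffice. Both algorithms run in polynomial time, and $\mathrm{RSD}_\alpha$ is truthful.

### Previous results

To our knowledge, the best previous bounds are those of [3].

* With complete rankings, RSD has ratio $1+\sqrt2$, and no algorithm has ratio below $(1+\sqrt5)/2$.
* With partial rankings, $\mathrm{RSD}_\alpha$ has ratio $3-(2-\sqrt2)\alpha$.
* If the items also rank the agents (the *two-sided* model), one can achieve ratio $3-\alpha$ for $\alpha\le\frac12$, ratio $\frac{(3-2\alpha)(3-\alpha)}{2\alpha^2-3\alpha+3}$ for $\frac12\le\alpha\le\frac34$, and ratio $1.8$ for $\alpha\ge\frac34$.

Recent work on metric matching has concentrated on *minimizing* cost, which behaves very differently. There, Charikar et al. [6] show that RSD has nearly linear distortion and PS has exponential distortion.

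### New results

Let
$$\alpha_1=\frac{\sqrt7-2}{3}\approx0.215,\qquad \alpha_2=1-\sqrt{3/8}\approx0.388,\qquad \alpha_3=\frac{5+\sqrt{14}}{11}\approx0.795,$$
and define $\rho(\alpha)=1/c(\alpha)$, where
$$c(\alpha)=\begin{cases}
\dfrac{(1+\alpha)^2}{3+2\alpha}, & 0\le\alpha\le\alpha_1\quad\text{(range I)},\\[2mm]
\sqrt{13-2(1-\alpha)^2}-3, & \alpha_1\le\alpha\le\alpha_2\quad\text{(range II)},\\[1mm]
\dfrac{\sqrt{16-10(1-\alpha)^2}-1}{5}, & \alpha_2\le\alpha\le\alpha_3\quad\text{(range III)},\\[2mm]
\dfrac{2\sqrt{14}-1}{11}=\dfrac1{\rho_*}, & \alpha_3\le\alpha\le1 .
\end{cases}$$
The function $c$ is continuous and nondecreasing, with $c(0)=\frac13$, $c(\alpha_1)=2\alpha_1$ and $c(\alpha_2)=\frac12$.

**Theorem 1.** Let $n\ge1$ and $0\le k\le n$ be integers, and let $\alpha=k/n$.

1. $\mathrm{PS}_\alpha$ has ratio $\rho(\alpha)$.
2. $\mathrm{RSD}_\alpha$ has ratio $(1+1/n)\rho(\alpha)$.
3. No randomized algorithm that sees only the top $k$ entries has ratio below $\rho(\alpha)-C/n$, where $C$ is an absolute constant.

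Thus $\rho(\alpha)$ is the exact tradeoff between information and approximation, and truthfulness costs nothing asymptotically.

| $\alpha$ | $1/4$ | $1/2$ | $3/4$ | $1$ |
|---|---|---|---|---|
| One-sided upper bound [3] | 2.854 | 2.707 | 2.561 | 2.414 |
| Two-sided upper bound [3] | 2.750 | 2.500 | 1.800 | 1.800 |
| **One-sided, tight (Theorem 1)** | **2.242** | **1.870** | **1.712** | **1.697** |

With complete rankings, part 2 improves the bound $1+\sqrt2$ for RSD itself for every $n\ge3$. For $n\le2$, RSD trivially has ratio $n$, because each agent chooses first with probability $1/n$.

Section 6 gives three further results. Theorem 1 improves the two-sided bounds for every $\alpha>0$. With complete rankings, PS is exactly optimal for each fixed $n$. Finally, we find the optimal ratio in the bounded-weight model of [3].

### Approach

The analysis in [3] tracks how much the optimum falls in each round. We instead consider the whole order in which the items are consumed. Section 2 reduces both algorithms to one deterministic inequality about such orders. Sections 3 and 4 prove it using an explicit dual multiplier, and Section 5 gives matching instances.

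We write $u_+=\max(u,0)$.

## 2. Reduction to layouts

A *layout* is a map $z:[0,1)\to Y$ that is constant on each of finitely many half-open intervals partitioning $[0,1)$, and that gives every item total length $1/n$. Define
$$\Phi_\alpha(z)=\sum_{x\in X}\left(\int_0^\alpha\max_{t\ge s}w(x,z(t))\,ds+\int_\alpha^1w(x,z(s))\,ds\right).$$

**Theorem 2 (layout inequality).** For all metric weights, all layouts $z$ and all $\alpha\in[0,1]$,
$$\Phi_\alpha(z)\ge c(\alpha)\,\mathrm{OPT}.$$

Parts 1 and 2 of Theorem 1 follow from Theorem 2 and the next two lemmas. Neither lemma uses (1). Arguments based on how long an item stays available were used by Bhalgat, Chakrabarty and Khanna [4] for purely ordinal objectives.

**Lemma 3.** There is a layout $z$ such that the expected weight of $\mathrm{PS}_\alpha$ is at least $\Phi_\alpha(z)$.

*Proof.* Cut $[0,\alpha)$ into half-open phases at the times when items are exhausted, and treat $[\alpha,1)$ as one more phase. Let $q_y$ be the amount of item $y$ handed out in a phase $I$. Then $\sum_yq_y=n|I|$. Partition $I$ into intervals of lengths $q_y/n$, and let $z=y$ on the interval belonging to $y$. This defines a layout.

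If $s<\alpha$ and $t\ge s$, then $z(t)$ is unexhausted at time $s$. So at time $s$, agent $x$ eats an item of weight at least $\max_{t\ge s}w(x,z(t))$. Her share of the leftovers has weight exactly $\int_\alpha^1w(x,z(s))\,ds$. Summing over $x$ proves the lemma. ∎

**Lemma 4.** There is a random layout $z$ such that the expected weight of $\mathrm{RSD}_\alpha$ is at least $\frac n{n+1}\mathbb E\,\Phi_\alpha(z)$.

*Proof.* Let $\sigma$ be the random order and $V$ the weight of the output. For the analysis, run serial dictatorship to the end in order $\sigma$, using the full rankings. Let $y_1,\dots,y_n$ be the items in the order taken, and let $z=y_i$ on $[\frac{i-1}n,\frac in)$.

Write $A_i=\{y_l:l>i\}$ and $w(x,A)=\sum_{y\in A}w(x,y)$. Let $M_x(i)=\max_{y\in A_{i-1}}w(x,y)$, with $M_x(n+1)=0$. Then
$$n\,\Phi_\alpha(z)=\sum_xF_x,\qquad\text{where } F_x=\sum_{i=1}^kM_x(i)+w(x,A_k).$$

Fix an agent $x$. Let $A^x_i$ be the set of items left after $i$ picks when $x$ is deleted from $\sigma$, and put $A^x_n=\emptyset$. Given the relative order of the other agents, the position of $x$ is uniform. In position $i\le k$ she gets her favorite item of $A^x_{i-1}$. In each of the other $n-k$ positions she gets a uniformly random item of $A^x_k$, a set of size $n-k$. Therefore
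$$n\,\mathbb EV=\mathbb E\sum_xF'_x,\qquad\text{where } F'_x=\sum_{i=1}^k\max_{y\in A^x_{i-1}}w(x,y)+w(x,A^x_k).$$

Let $j$ be the position of $x$ in $\sigma$. We claim that
$$A^x_i=A_i\quad(i<j),\qquad A^x_i\supseteq A_{i+1}\quad(i\ge j-1).$$
This is the deletion monotonicity familiar from online matching [7]. The equality is immediate, and it gives the inclusion for $i=j-1$. After that, the same agents pick in the same order from two nested sets. An agent's favorite in the larger set either lies outside the smaller set or is also her favorite there. In both cases the sets stay nested, which proves the claim.

If $j>k$, then $F'_x=F_x$. If $j\le k$, the claim gives
$$F'_x\ \ge\ \sum_{i=1}^{k+1}M_x(i)-M_x(j+1)+w(x,A_{k+1})\ \ge\ F_x-w(x,y_j).$$
The second step uses $M_x(k+1)+w(x,A_{k+1})\ge w(x,A_k)$ and $M_x(j+1)\le M_x(j)=w(x,y_j)$.

For $j\le k$, the edge $(x,y_j)$ belongs to the output. Hence $\sum_xF'_x\ge n\,\Phi_\alpha(z)-V$. Taking expectations gives $(n+1)\,\mathbb EV\ge n\,\mathbb E\,\Phi_\alpha(z)$. ∎

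## 3. Proof of the layout inequality

The quantity $\Phi_\alpha(z)$ is nondecreasing in $\alpha$, and $c$ is constant on $[\alpha_3,1]$. So we may assume $\alpha\le\alpha_3$ in Sections 3 and 4.

### 3.1 Parameters

Put
$$c=c(\alpha),\qquad m=\frac{1-c}2,\qquad \kappa=c-m=1-3m,\qquad \beta=1-\alpha,\qquad \tau(t)=\min(t,\alpha),$$
and
$$Q=\int_0^1\tau(t)\,dt-\kappa=1-\frac{\beta^2}2-\frac{3c}2,\qquad g(\nu)=c\nu-\nu^2+\frac{(\nu-m)_+^2}2 .$$
The function $g$ is concave and differentiable, and
$$g(\nu)=\frac{\kappa^2+m^2}2-\frac{(\nu-\kappa)^2}2\qquad\text{for }\nu\ge m. \tag{2}$$

**Lemma 5.** Let $\nu_0$ equal $\alpha$, $c/2$ and $\kappa$ in ranges I, II and III respectively.

* (a) $0\le\nu_0\le\alpha$ and $Q=g(\nu_0)=\max_{0\le\nu\le\alpha}g(\nu)$.
* (b) $\beta\ge m$.
* (c) In range III, $\frac15<m\le\kappa$ and $9m^2-4Q=\beta^2-m^2$.

*Proof.* In the three ranges, $c$ satisfies respectively
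$$(3+2\alpha)c=(1+\alpha)^2,\qquad(c+3)^2=13-2\beta^2,\qquad(5c+1)^2=16-10\beta^2 .$$
These equations rearrange to
$$Q=c\alpha-\alpha^2,\qquad Q=\frac{c^2}4,\qquad Q=\frac{\kappa^2+m^2}2. \tag{3}$$

In ranges I and II we have $c\le\frac12$, so $c/2\le m$. In both ranges, $2\alpha-c$ has the sign of $3\alpha^2+4\alpha-1$, whose positive root is $\alpha_1$. So $\alpha\le c/2$ in range I and $\alpha\ge c/2$ in range II. Since $g'(c/2)=0$, concavity and (3) give (a). Also $\beta\ge\sqrt{3/8}>\frac13\ge m$, which is (b).

In range III we have $c\ge\frac12$, so $\kappa\ge m$. By (2), (3) and concavity, $g$ has its maximum $Q$ at $\kappa$. Since $Q>0$, we have $\kappa<\int\tau\le\alpha$. This proves (a).

Next, $\beta^2=1-2\kappa-2Q$. Substituting (3) and $\kappa=1-3m$ gives
$$\beta^2-m^2=-11m^2+12m-2=9m^2-4Q.$$
The quadratic has roots $(6\pm\sqrt{14})/11$. In range III we have $\frac15<\frac{6-\sqrt{14}}{11}\le m\le\frac14$, so the quadratic is nonnegative. This proves (b) and (c). ∎

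The following lemma supplies the dual multiplier. We prove it in Section 4.

**Lemma 6.** There is a piecewise linear, possibly discontinuous, function $p:[0,1)\to[0,m]$ that is constant on $[\alpha,1)$ and satisfies:

* **(P1)** $0\le\tau(t)-p(t)\le c$ for all $t$.
* **(P2)** $\int_0^1p(t)\,dt=Q$.
* **(P3)** For every $\nu\in[0,\alpha]$,
$$G(\nu):=\frac{\nu^2}2-c\nu+\int_0^\nu\min\{m-p(t),\,\nu-t\}\,dt+\int_\nu^1\min\{p(t),\nu\}\,dt\ \ge\ 0 .$$

### 3.2 Proof of Theorem 2

**Step 1: one number for each agent and each item.** Define
$$a_x=\frac1\beta\int_\alpha^1w(x,z(s))\,ds,\qquad b_y=\min_{x'\in X}\bigl(w(x',y)+a_{x'}\bigr)\ge0 .$$
Averaging (1) over $y'=z(s)$ for $s\in[\alpha,1)$ gives $w(x,y)\le a_x+a_{x'}+w(x',y)$. Together with the definition of $b_y$, this yields
$$b_y-a_x\le w(x,y)\le b_y+a_x. \tag{4}$$

For $s<\alpha$ put
$$U_x(s)=\max_{t\ge s}w(x,z(t)),\qquad B(s)=\max_{t\ge s}b_{z(t)},$$
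and for $s\ge\alpha$ put
$$U_x(s)=a_x,\qquad B(s)=\frac1\beta\int_\alpha^1b_{z(t)}\,dt .$$
Then $\Phi_\alpha(z)=\sum_x\int_0^1U_x$. The function $B$ is a nonnegative, nonincreasing step function, constant on $[\alpha,1)$. We have three lower bounds on $U_x$:

* (i) $U_x(s)\ge a_x$ for all $s$, since a maximum is at least an average.
* (ii) $U_x(s)\ge B(s)-a_x$ for all $s$, by taking the maximum or the average of the left inequality in (4).
* (iii) $U_x(s)\ge w(x,z(t))$ whenever $s<\tau(t)$.

**Step 2: a bound for one agent.** Fix an optimal matching. Let $x(t)$ be the partner of $z(t)$ in it, and let $o(t)=w(x(t),z(t))$. Each agent equals $x(t)$ on a set of length $1/n$, so
$$\mathrm{OPT}=n\int_0^1o(t)\,dt,\qquad\Phi_\alpha(z)=n\int_0^1\!\!\int_0^1U_{x(t)}(s)\,ds\,dt .$$
Define
$$\ell(t)=\tau(t)-p(t),\qquad S_t=[0,p(t))\ \cup\ [\tau(t),\,\tau(t)+m-p(t)).$$
By (P1) and Lemma 5(b), $S_t$ is a subset of $[0,1)$ of length $m$.

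Fix $t$ and write $x=x(t)$. Apply (ii) on $S_t$, apply (iii) on $[p(t),\tau(t))$, and apply (i) on the rest of $[0,1)$, which has length $1-m-\ell(t)$. The total coefficient of $a_x$ is $1-2m-\ell(t)=c-\ell(t)$, so
$$\int_0^1U_x\ \ge\ \int_{S_t}B+\ell(t)\,o(t)+(c-\ell(t))\,a_x .$$
By (P1), $c-\ell(t)\ge0$. By (4), $a_x\ge o(t)-b_{z(t)}$. Hence
$$\int_0^1U_x\ \ge\ c\,o(t)+\int_{S_t}B-(c-\ell(t))\,b_{z(t)}. \tag{5}$$

**Step 3: summing over the agents.** Integrate (5) over $t$. For $t<\alpha$ we have $b_{z(t)}\le B(t)$. On $[\alpha,1)$ the function $\ell$ is constant, and $b_{z(t)}$ and $B(t)$ have the same integral. Therefore
$$\frac{\Phi_\alpha(z)-c\,\mathrm{OPT}}n\ \ge\ L(B):=\int_0^1\left(\int_{S_t}B-(c-\ell(t))B(t)\right)dt .$$
The functional $L$ is linear. The function $B$ is a nonnegative combination of the constant $1$ and of indicators $\mathbf 1_{[0,\nu)}$ with $\nu\le\alpha$. So it suffices to show that $L\ge0$ on these functions.

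For the constant function, (P2) gives
$$L(1)=m-c+\int_0^1\tau-\int_0^1p=Q-Q=0.$$

Now take $\mathbf 1_{[0,\nu)}$ with $\nu\le\alpha$. If $t<\nu$, then $\tau(t)=t$ and the integrand is
$$p(t)+\min\{m-p(t),\nu-t\}-(c-t+p(t))=t-c+\min\{m-p(t),\nu-t\}.$$
If $t\ge\nu$, then $\tau(t)\ge\nu$ and the integrand is $\min\{p(t),\nu\}$. Thus $L(\mathbf 1_{[0,\nu)})=G(\nu)$, which is nonnegative by (P3). ∎

## 4. The multiplier: proof of Lemma 6

For $t<\nu$ let
$$e_\nu(t)=\min\{m,\nu-t\}-\min\{m-p(t),\nu-t\}.$$
If $0\le p(t)\le m$, then $0\le e_\nu(t)\le\min\{p(t),\nu-t\}$. Since $\int_0^\nu\min\{m,\nu-t\}\,dt=\frac12\nu^2-\frac12(\nu-m)_+^2$, we can rewrite $G$ as
$$G(\nu)=\int_\nu^1\min\{p(t),\nu\}\,dt-\int_0^\nu e_\nu(t)\,dt-g(\nu). \tag{6}$$

### Ranges I and II

Let $p=0$ on $[0,\alpha)$ and $p=Q/\beta$ on $[\alpha,1)$. Then (P2) holds.

Here $\beta>\frac12\ge c$ and $m\ge\frac14$. By (3), and since $c/2\le\alpha$ in range II, we have $0\le Q\le\min\{c\alpha,c^2/4\}$. It follows that $Q/\beta\le\min\{\alpha,m\}$.

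Also $\alpha\le c$. In range I this holds because $\alpha\le c/2$, and in range II because $\alpha\le\alpha_2<2\alpha_1\le c$. So $p$ takes values in $[0,m]$ and satisfies (P1).

For $\nu\le\alpha$, equation (6) reads $G(\nu)=\min\{Q,\beta\nu\}-g(\nu)$. This is nonnegative, because $g(\nu)\le Q$ by Lemma 5(a) and $g(\nu)\le c\nu\le\beta\nu$. Thus (P3) holds.

### Range III

Let $d=\min(c,\alpha)$, so that $d\ge\kappa$, and define
$$\hat p(t)=\begin{cases}0,&t<\kappa,\\ (t-\kappa)/2,&\kappa\le t<d,\\ m,&t\ge d.\end{cases}$$
We take $p=\min(\hat p,h)$ for a suitable $h\in[(\alpha-c)_+,\,m]$. This interval is nonempty, since $\alpha-c=2m-\beta\le m$. Every such $p$ takes values in $[0,m]$ and is constant on $[\alpha,1)$.

**Choice of $h$, and (P2).** The integral $I(h)=\int_0^1\min(\hat p,h)$ is continuous in $h$. Using $c-\kappa=m$, $1-c=2m$ and Lemma 5(b,c), we get
$$I(m)\ge\frac{m^2}4+2m^2=\frac{9m^2}4\ge Q.$$
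If $\alpha\le c$, then $I(0)=0\le Q$. If $\alpha>c$, then $m\le\beta<2m$, and
$$I(\alpha-c)\le\frac{m^2}4+2m(2m-\beta)=\frac{9m^2}4-2m(\beta-m)\le\frac{9m^2}4-\frac{\beta^2-m^2}4=Q .$$
So some $h$ in the interval has $I(h)=Q$. Fix this $h$.

**(P1).** For $t<\kappa$ we have $p(t)=0$, and for $t\ge\kappa$ we have $p(t)\le m\le\kappa\le\tau(t)$. This gives the lower bound. The upper bound is clear when $\tau(t)\le c$. If $\tau(t)>c$, then $t>d$, so $p(t)=h\ge\alpha-c\ge\tau(t)-c$.

**(P3) for $\nu\le\kappa$.** Here $p$ vanishes on $[0,\nu)$, so (6) reads
$$G(\nu)=\int_0^1\min(p,\nu)-g(\nu).$$
If $\nu\ge h$, the integral equals $Q$, which is at least $g(\nu)$.

Suppose $\nu<h$, so that $\nu<m$. For each $r\in[0,\nu)$ we have $p(t)>r$ for all $t>\kappa+2r$. Therefore
$$\int_0^1\min(p,\nu)\ge\int_0^\nu(1-\kappa-2r)\,dr=3m\nu-\nu^2\ge c\nu-\nu^2=g(\nu).$$
The last inequality holds because $m>\frac15$ and $c=1-2m$.

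**(P3) for $\kappa<\nu\le\alpha$.** Now $p\le m<\nu$. By (2), (3), (6) and (P2),
$$G(\nu)=\frac{(\nu-\kappa)^2}2-\int_\kappa^\nu\bigl(p(t)+e_\nu(t)\bigr)\,dt .$$
For $\kappa\le t<\min(\nu,c)$ we have $t<d$, so $p(t)+e_\nu(t)\le2p(t)\le t-\kappa$. If $\nu>c$, then also
$$\int_c^\nu(p+e_\nu)\le\int_c^\nu(m+\nu-t)\,dt=\int_c^\nu(m+t-c)\,dt=\int_c^\nu(t-\kappa)\,dt .$$
Together these bounds give $\int_\kappa^\nu(p+e_\nu)\le(\nu-\kappa)^2/2$, so $G(\nu)\ge0$. ∎

This completes the proof of Theorem 2, and hence of parts 1 and 2 of Theorem 1.

## 5. The matching lower bound

As in [3], we use a triangular instance in which all agents give the same report. The instance in [3] has weights in $\{1,3\}$. Ours is designed to make the estimates of Section 3 tight.

**Lemma 7.** Suppose the weights $w$ are consistent with all agents reporting the same top-$k$ list. Then for every algorithm there is a permutation of the rows of $w$ on which its expected weight is at most $\frac1n\sum_{x,y}w(x,y)$.

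*Proof.* Permute the rows uniformly at random. The algorithm's input does not change, so its output is independent of the permutation. Each item is therefore matched to a uniformly random row. The average over permutations of the expected weight is thus $\frac1n\sum_{x,y}w(x,y)$. ∎

Permuting rows preserves both (1) and $\mathrm{OPT}$.

### The instance

Take parameters $0\le\theta\le\nu\le\eta\le1$ with $\nu\le\alpha$. Index both agents and items by $1,\dots,n$, and put $t_i=(i-1)/n$. Define $a_i$ and $b_i$ by the first three columns of this table.

| $t=t_i$ lies in | $a_i$ | $b_i$ | $w(i,i)$ | mean of row $i$, up to $O(1/n)$ |
|---|---|---|---|---|
| $[0,\theta)$ | 2 | 4 | 6 | $2+4t$ |
| $[\theta,\nu)$ | 1 | 4 | 5 | $1+2\nu+2t$ |
| $[\nu,\eta)$ | 1 | 2 | 3 | $1+2\min(t,\alpha)$ |
| $[\eta,1)$ | 2 | 0 | 2 | $2$ |

Call item $j$ *good* for agent $i$ if $j\le\min(i,k)$ or $j=i$. Set
$$w(i,j)=\max\bigl\{a_i+b_i\cdot\mathbf 1[j\text{ is good for }i],\ \ b_j-a_i\bigr\}.$$

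The sequence $b$ is nonincreasing, so $w(i,j)\le a_i+b_j$. Hence
$$w(i,j)\le a_i+a_{i'}+(b_j-a_{i'})\le w(i,j')+w(i',j')+w(i',j),$$
and $w$ is metric.

If $j\le k$, $j<j'$ and $j'$ is good for $i$, then $j$ is also good for $i$. Thus $w(i,j)\ge w(i,j')$ whenever $j\le k$ and $j<j'$. So all agents can report the list $(1,\dots,k)$.

The last two columns of the table follow from the explicit form of the rows:

* In the first group, good items have weight 6 and all others have weight 2.
* In the second group, good items have weight 5, other items with $t_j<\nu$ have weight 3, and the rest have weight 1.
* In the third group, good items have weight 3 and all others have weight 1.
* In the fourth group, all items have weight 2.

Let $D$ and $W$ be the integrals over $t\in[0,1)$ of the fourth and fifth columns. The diagonal matching gives $\mathrm{OPT}\ge nD-O(1)$. By Lemma 7, every algorithm obtains at most $nW+O(1)$ on some row permutation. The implied constants are absolute, $W\ge1$ and $D\le6$. So part 3 of Theorem 1 follows once we choose parameters with $W=c(\alpha)D$.

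### The case $\alpha\le\alpha_3$

Use the notation of Section 3.1, and take $\nu=\nu_0$, $\theta=(\nu-m)_+$ and $\eta=1$. Then
$$D=3+2\nu+\theta,\qquad W=1+2\int_0^1\tau+\theta+\theta^2+2\nu(\nu-\theta).$$
We have $1-3c=-2\kappa$, $1-c=2m$ and $\theta(\nu-m)=\theta^2$. Therefore
$$W-cD=2Q+\theta^2-2\theta(\nu-m)-2(c\nu-\nu^2)=2\bigl(Q-g(\nu)\bigr)=0,$$
by Lemma 5(a).

### The case $\alpha>\alpha_3$

Keep the values of $c,m,\nu,\theta$ used at $\alpha_3$, and take $\eta=\alpha_3=1-m$. Compared with the instance for $\alpha_3$, the tabulated values change only on $[\eta,1)$. There, the row mean falls from $1+2\alpha_3=2+c$ to $2$, and the diagonal entry falls from $3$ to $2$. So $W-cD$ is still $0$.

This completes the proof of Theorem 1. ∎

For complete rankings, the instance has $D=\sqrt{14}\approx3.7417$ and $W=(28-\sqrt{14})/11\approx2.2053$.

Ties play no role in the lower bound. Any matrix with entries in $[\varepsilon,3\varepsilon]$ is metric, and sums of metric matrices are metric. So an arbitrarily small perturbation makes all preferences strict.

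## 6. Further results

### Two-sided preferences

**Corollary 8.** For every $\alpha\in(0,1]$, the ratio $\rho(\alpha)$ of $\mathrm{PS}_\alpha$ is strictly smaller than the two-sided bound of [3], although $\mathrm{PS}_\alpha$ ignores the items' rankings.

*Proof.* For $0<\alpha\le\alpha_1$ we have $\rho(\alpha)\le3/(1+\alpha)<3-\alpha$. Both bounds are nonincreasing in $\alpha$, so on the remaining intervals it suffices to compare endpoints.

* On $[\alpha_1,\frac12]$, we have $\rho<2.33$ and the bound of [3] is at least $2.5$.
* On $[\frac12,\frac23]$, we have $\rho<1.87$ and the bound of [3] is at least $35/17>2$.
* On $[\frac23,1]$, we have $\rho<1.75$ and the bound of [3] is at least $1.8$. ∎

### Exact optimality for every $n$

**Proposition 9.** Fix $n$ and assume complete rankings. If some algorithm has ratio $r$ on metric instances of size $n$, then so does $\mathrm{PS}_1$.

*Proof.* Given $w$, list the items as $y_1,\dots,y_n$ in the order PS exhausts them, breaking ties arbitrarily. Put $w'(x,y_j)=\max_{l\ge j}w(x,y_l)$. Before time $j/n$, fewer than $j$ units have been eaten, so $y_j,\dots,y_n$ are unexhausted. Hence PS obtains at least $\frac1n\sum_{x,y}w'(x,y)$ on $w$.

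The weights $w'$ are metric. Indeed, choose $l\ge j$ with $w'(x,y_j)=w(x,y_l)$. For any $x'$ and $y'$,
$$w'(x,y_j)\le w(x,y_n)+w(x',y_n)+w(x',y_l)\le w'(x,y')+w'(x',y')+w'(x',y_j).$$
Under $w'$, all agents can report $(y_1,\dots,y_n)$. Applying Lemma 7 to the algorithm with ratio $r$, and using $w'\ge w$, gives
$$\frac1n\sum_{x,y}w'(x,y)\ge\frac{\mathrm{OPT}(w')}r\ge\frac{\mathrm{OPT}(w)}r. \qquad∎$$

### Bounded weights

Anshelevich and Zhu also study complete rankings with weights in $[1,R]$, without assuming (1). They show that RSD has ratio $(1+\sqrt{4R-3})/2$.

**Proposition 10.** For weights in $[1,R]$, let $r=(1+\sqrt{2R-1})/2$. Then $\mathrm{PS}_1$ has ratio $r$, and $\mathrm{RSD}_1$ has ratio $(1+1/n)r$. No algorithm achieves a constant ratio smaller than $r$ for all $n$.

*Proof.* The number $\gamma=1/r$ satisfies $1-\gamma=(R-1)\gamma^2/2$. Take any layout $z$, and define $x(t)$ and $o(t)$ as in Section 3.2. Then
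$$\int_0^1\max_{u\ge s}w(x(t),z(u))\,ds\ \ge\ t\,o(t)+1-t\ \ge\ \gamma\,o(t)+1-\gamma-(R-1)(\gamma-t)_+ .$$
Integrating over $t$ gives $\Phi_1(z)\ge\gamma\,\mathrm{OPT}$. Lemmas 3 and 4 now give the two upper bounds.

For the lower bound, let $w(i,j)=R$ if $j\le i\le\gamma n$, and $w(i,j)=1$ otherwise. This is the example of [3] with $3$ replaced by $R$. For fixed $R$, its optimum is at least $n(1+(R-1)\gamma)-O(1)$. By Lemma 7, on some row permutation any given algorithm obtains at most
$$n\bigl(1+(R-1)\gamma^2/2\bigr)+O(1)=\gamma n\bigl(1+(R-1)\gamma\bigr)+O(1). \qquad∎$$

### Open questions

We do not know whether the factor $1+1/n$ for RSD can be removed. The optimal ratios in the two richer models of [3] also remain open. With complete two-sided rankings, the optimum now lies between $4/3$ [3] and $\rho_*$. When the total order of all edges is known, our results do not improve the bound $5/3$ of [3].
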